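\documentclass[10pt,reqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ox}{\otimes}
\newcommand{\til}{\widetilde}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
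\title{A uniform proof of Langlands duality for positive representations of split real quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a new proof of Ip's theorem that the powers $1/b_i^2$ of the generators of a positive representation of $\cU_q(\g_\R)$ satisfy the relations of the Langlands dual $\cU_{\til q}({}^L\g_\R)$. Each half of the generator $e_i$ is recovered from the generators $f_j,K_j$ by one commutator and one division by a monomial, so that its power does not have to be computed. We also construct the unitary transformations between different reduced words from a single identity for quantum minors. No Lie type is treated separately, and all relations hold on one dense invariant domain.
\end{abstract}

{\small\noindent\textbf{Keywords.} positive representations; modular double; Langlands dual; Feigin homomorphism; quantum minors

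\noindent\textbf{2020 MSC:} 17B37, 81R50}

\tableofcontents

\section{Introduction}

In this paper, we prove the Langlands duality for positive representations, due to Ip \cite[Theorem 1.1]{Ip2}, by an argument which is the same for every simple Lie algebra $\g$ and involves no computation in rank two.

Positive representations were introduced by Frenkel and Ip \cite{FI}, following the work of Faddeev \cite{Fa} and Ponsot--Teschner \cite{PT} in rank one, and were extended to all types in \cite{Ip1,Ip2}. Let $q=e^{\pi\ii b^2}$ with $0<b<1$ and $b^2\notin\Q$. Put $b_i=b$ for long simple roots and $b_i=b_s$ for short ones, where $b_s=b/\sqrt2$ in types $B_n,C_n,F_4$, $b_s=b/\sqrt3$ in type $G_2$, and $b_s=b$ otherwise. A reduced word for the longest element $w_0$, of length $N$, and a parameter $\lambda\in\R^{\operatorname{rank}\g}$ determine positive self-adjoint operators
\[ e_i=2\sin(\pi b_i^2)E_i,\qquad f_i=2\sin(\pi b_i^2)F_i,\qquad K_i \]
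on $L^2(\R^N)$. The operators $f_i,K_i$ are explicit for every word. The operator $e_i$ is explicit for words adapted to $i$, and it is carried to the other words by unitary transformations which intertwine the $f_j$ and $K_j$.

\begin{Thm}[Langlands duality]\label{main}
Let $\til q=e^{\pi\ii b_s^{-2}}$. In any positive representation, put
\[ \til e_i=e_i^{1/b_i^2},\qquad \til f_i=f_i^{1/b_i^2},\qquad \til K_i=K_i^{1/b_i^2}, \]
and write $\til e_i=2\sin(\pi b_i^{-2})\til E_i$, $\til f_i=2\sin(\pi b_i^{-2})\til F_i$. There is a dense subspace $\cW$, invariant under all these operators, on which $E_i,F_i,K_i^{\pm1}$ represent $\cU_q(\g_\R)$ and $\til E_i,\til F_i,\til K_i^{\pm1}$ represent $\cU_{\til q}({}^L\g_\R)$.
\end{Thm}

The proof in \cite{Ip2} computes $\til e_i$ in rank two and compares the result with the explicit formulas for the dual type. In type $G_2$ this involves an expression with 13 terms and a transformation with 11 quantum dilogarithms, and the computation is only outlined. The duality can also be obtained from the cluster realization of $\cU_q(\g)$ \cite{Ip3,GS} and the quantization of cluster varieties \cite{FG}. There a change of word is again reduced to explicit mutation sequences in rank two.

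Our proof rests on three observations. For $f_j$ and $K_j$ the duality follows at once from Volkov's lemma. Next, there is a polynomial in the halves $f_j^\pm$ of the $f_j$ whose value is a monomial for \emph{every} word. Commuting it with $e_i$ gives a formula for $e_i$ in terms of the $f_j^\pm$ and $K_i$, and the same holds for $\til e_i$. Finally, a unitary operator which intertwines the $f_j,K_j$ also intertwines their powers, so it preserves both formulas. Hence we need to know nothing about the unitary transformations except that they exist. We prove their existence as well, so that no result of \cite{Ip1,Ip2} is used.

\begin{Thm}\label{exist}
For any two reduced words for $w_0$ there is a unitary operator, independent of $\lambda$, which intertwines the corresponding self-adjoint operators $f_j$ and $K_j$.
\end{Thm}

A closely related equivalence of words was recently established for the classical types by De Commer, Janssens and Malfait \cite{DJM}, who prove a pentagon equation of type $B$ and leave $G_2$ aside.

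Let us indicate the origin of the ingredients. Lemma \ref{dilog} is known \cite{Wo,BT,Vo,DSSV}, and so are Feigin's homomorphism and its monomial values \cite{Be}. Lemma \ref{minors} collects standard identities for quantum minors \cite{BZ,GLS}, and Lemma \ref{torus} is a form of the quantum Chamber Ansatz \cite{Oy}. We include their proofs. Our formula for $e_i$ is a quantum version of the ratios of minors of Berenstein and Kazhdan \cite{BK}. Commutators and divisions by monomials are used by Ip and Tan \cite{IT} to prove irreducibility in type $A$. The moves of Section \ref{sec:moves} are modelled on those of \cite{GLS,GLSB}, and the way we pass between reduced words is the exchange walk of \cite{ASST}.

Section \ref{sec:prelim} lists the textbook facts that we use and proves three preliminary lemmas. Section \ref{sec:construct} defines the positive representations. Theorem \ref{exist} is proved in Section \ref{sec:trans} and Theorem \ref{main} in Section \ref{sec:langlands}; these two sections can be read independently. Section \ref{sec:modified} deduces that the two parts of the modified modular double commute.

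\section{Preliminaries}\label{sec:prelim}

We write $\chi(t)=e^{\pi\ii t}$ and $q_i=\chi(b_i^2)$.

\subsection{Definition of $\cU_q(\g_\R)$}

Let $(a_{ij})_{i,j\in I}$ be the Cartan matrix, with $b_i^2a_{ij}=b_j^2a_{ji}$. Let $\fh$ be the Euclidean space with basis $\eta_i$ and inner product
\[ (\eta_i,\eta_j)=c_{ij}:=a_{ij}b_i/b_j. \]
The Weyl group $W$ acts by $s_i\mu=\mu-(\mu,\eta_i)\eta_i$. The simple roots are $\alpha_i=b_i\eta_i$, and the fundamental weights satisfy $(\omega_i,\eta_j)=b_i\delta_{ij}$. Inner products of weights lie in $b^2\Q$, and $\chi$ is injective on $b^2\Q$.

In the rescaled generators, the relations of $\cU_q(\g_\R)$ say that the $K_i$ commute, that
\begin{equation}\label{rel}
K_ie_j=q_i^{a_{ij}}e_jK_i,\qquad K_if_j=q_i^{-a_{ij}}f_jK_i,\qquad [e_i,f_j]=\delta_{ij}(q_i-q_i^{-1})(K_i^{-1}-K_i),
\end{equation}
and that $S_{ij}(e)=S_{ij}(f)=0$ for $i\ne j$. Here $S_{ij}(e)=\sum_n(-1)^ne_i^{(n)}e_je_i^{(1-a_{ij}-n)}$, with divided powers $e_i^{(n)}=e_i^n/[n]_{q_i}!$.

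If we keep $\fh,\eta_i,W$ and replace each $b_i$ by $b_i^{-1}$, then $a_{ij}=c_{ij}b_j/b_i$ becomes $a_{ji}$, and we obtain $\cU_{\til q}({}^L\g_\R)$. We call this the \emph{dual datum}. The algebraic statements below use only the irrationality of $b^2$, so they hold for both data.

Let $\cU^+$ and $\cU^-$ be generated by the $E_i$ and the $F_i$ respectively. Since $q$ is not a root of unity, the following standard facts are available.
\begin{itemize}
\item[(Q1)] The relations other than the Serre relations imply $[S_{ij}(e),f_k]=0$ for all $k$ \cite[Ch.~4]{Ja}.

\item[(Q2)] A finite-dimensional module generated by a highest weight vector $\xi_\mu$ is the simple module $V(\mu)$, whose weights are the classical ones. Its extremal vectors $\xi_\gamma$, $\gamma\in W\mu$, are well defined by $\xi_{s_i\gamma}=F_i^{(n)}\xi_\gamma$ whenever $\gamma-s_i\gamma=n\alpha_i$ with $n\ge0$. On a fixed graded piece of $\cU^+$, the map $X\mapsto X\xi_{w_0\mu}$ is injective for sufficiently dominant $\mu$ \cite[Ch.~5]{Ja}, \cite[39.3.7]{Lu}.

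\item[(Q3)] Let $\cA$ be the graded dual of $\cU^+$, with the shuffle product
\[ (aa')(E_{j_1}\cdots E_{j_r})=\sum_{S\sqcup T=\{1,\dots,r\}}\chi\Big(\tfrac12\sum_{s\in S,\,t\in T}\sgn(s-t)(\alpha_{j_s},\alpha_{j_t})\Big)\,a(E_S)\,a'(E_T), \]
where $E_S,E_T$ are the subwords. Let $\theta_i\in\cA$ be dual to $E_i$. Then $E_i\mapsto\theta_i$ is an isomorphism $\cU^+\simeq\cA$ \cite[Ch.~8]{Ja}, \cite{Ro}. This algebra is a Noetherian domain of Gelfand--Kirillov dimension $N$ \cite[I.6]{BG}.

\item[(Q4)] We use the coproduct $\Delta X=X\ox K_i^{-1/2}+K_i^{1/2}\ox X$ for $X=E_i,F_i$. For finite-dimensional modules there is an isomorphism $\check R=\mathrm{flip}\circ\Pi\circ\prod_{\alpha>0}\Theta_\alpha$ from $V\ox V'$ to $V'\ox V$. Here $\Pi$ multiplies vectors of weights $(\gamma,\gamma')$ by $\chi(-(\gamma,\gamma'))$, and $\Theta_\alpha-1$ is a sum of operators which shift the weights by $(n\alpha,-n\alpha)$, $n\ge1$ \cite[Ch.~7--8]{Ja}.
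\end{itemize}
The products in (Q3) and (Q4) differ from those in the references only by the symmetric twist $\chi(\frac12(\gamma,\gamma'))$.

\subsection{Exponential operators}

Let $\cH=L^2(\R^N)$ with coordinates $u_k$, and put $U_k=\pi u_k$, $P_k=2\pi p_k=-\ii\,\partial/\partial u_k$. A \emph{form} is a real linear combination of the $U_k$ and $P_k$. We define the \emph{bracket} $\sigma$ of two forms by $[x,y]=\pi\ii\,\sigma(x,y)$, so that $\sigma(U_k,P_l)=\delta_{kl}$.

Let $\cW$ be the intersection of the domains of the positive operators $e^x$, over all forms $x$. It contains the Gaussians, each $e^x$ maps it bijectively to itself, and
\[ e^xe^y=\chi\big(\tfrac12\sigma(x,y)\big)e^{x+y}\qquad\text{on }\cW. \]
Let $\T$ be the algebra spanned by the $e^x|_\cW$. We write $T^\dagger\in\T$ for the formal adjoint of $T\in\T$.

The space $\cW$ is a \emph{joint core}: it is dense in the intersection of the domains of finitely many $e^x$, for the sum of their graph norms. Indeed, given $\psi$ in this intersection, average $e^{\ii z}\psi$ over the forms $z$ with a Gaussian probability measure. The result lies in $\cW$. Since $e^xe^{\ii z}=e^{-\pi\sigma(x,z)}e^{\ii z}e^x$, it tends to $\psi$ in each graph norm as the measure concentrates at $0$.

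The unitary operators that we meet need not preserve $\cW$, so we compare operators weakly.

\begin{Def}
Let $\Phi$ be unitary, let $A$ be a linear map from a subspace $\cD\subset\cH$ to itself, and let $T\in\T$. We write $A\sim_\Phi T$ if
\[ \langle A\psi,\Phi\phi\rangle=\langle\psi,\Phi T^\dagger\phi\rangle\qquad\text{for all }\psi\in\cD,\ \phi\in\cW. \]
\end{Def}

\begin{Lem}\label{transfer}
Fix $\Phi$ and $\cD$.
\begin{itemize}
\item[(a)] The relation $\sim$ is compatible with linear combinations and products, and $A\sim0$ implies $A=0$.
\item[(b)] If $A\sim e^x$ and $AB\sim T$, then $B\sim e^{-x}T$.
\item[(c)] Let $\widehat T$ be a self-adjoint extension of $T$. If $A\subset\Phi\widehat T\Phi^*$, then $A\sim T$. The converse holds when $\cW$ is a core for $\widehat T$.
\end{itemize}
\end{Lem}
\begin{proof}
Part (a) holds because $\cD$ and $\cW$ are invariant and $\Phi\cW$ is dense. For (b), we have
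\[ \langle B\psi,\Phi\phi\rangle=\langle AB\psi,\Phi e^{-x}\phi\rangle=\langle\psi,\Phi T^\dagger e^{-x}\phi\rangle. \]
For (c), the relation $A\sim T$ means $A\subset\Phi T^*\Phi^*$, where $T^*$ is the Hilbert space adjoint. We have $\widehat T\subset T^*$, with equality when $\cW$ is a core.
\end{proof}

\subsection{Quantum dilogarithm}

We use the following properties of Faddeev's quantum dilogarithm $\varphi=\Phi_b$ \cite[Appendix A]{AK}. It has modulus $1$ on $\R$. It is holomorphic for $\operatorname{Im}z\le0$, and its zeros there have $\operatorname{Im}z\le-\frac12(b+b^{-1})$. It satisfies
\begin{equation}\label{funceq}
\varphi(z-\ii\tau)=\big(1+e^{2\pi\tau(z-\ii\tau/2)}\big)\varphi(z),\qquad\tau=b^{\pm1}.
\end{equation}
Uniformly in horizontal strips, $\varphi(z)\to1$ as $\operatorname{Re}z\to-\infty$, and $e^{-\pi\ii z^2}\varphi(z)$ has a nonzero limit as $\operatorname{Re}z\to+\infty$.

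\begin{Lem}\label{dilog}
Let $b$ be any number with $0<b<1$. Let $y_1,\dots,y_n$ be forms, possibly shifted by real constants, with $\sigma(y_k,y_l)=2$ for $k<l$. There is a unitary $g$, a product of functions of the differences $y_k-y_{k+1}$, such that
\[ \sum_ke^{by_k}=g\,e^{by_n}g^*,\qquad \sum_ke^{y_k/b}\subset g\,e^{y_n/b}g^*, \]
where each sum is taken on the intersection of the domains. In particular, the first sum is positive and self-adjoint with core $\cW$, and its power $1/b^2$ extends the second sum.
\end{Lem}
\begin{proof}
Let $n=2$. By the Stone--von Neumann theorem we may take, up to multiplicity, $y_2=-\ii\,d/dt$ and $y_1=y_2+2\pi t=e^{-\pi\ii t^2}y_2e^{\pi\ii t^2}$ on $L^2(\R)$. By the Paley--Wiener theorem, $e^{\tau y_2}$ is the shift $\psi(t)\mapsto\psi(t-\ii\tau)$, defined on the Hardy space of the strip $-\tau<\operatorname{Im}z<0$. Thus $e^{\tau y_1}+e^{\tau y_2}$ is defined on the holomorphic functions in this strip with
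\[ \sup_{0<s<\tau}\int(1+e^{2\pi ts})^2\,|\psi(t-\ii s)|^2\,dt<\infty, \]
and it sends $\psi$ to $(1+e^{2\pi\tau(t-\ii\tau/2)})\psi(t-\ii\tau)$.

In the strip we have $|\varphi(t-\ii s)|\le C(1+e^{2\pi ts})$. So \eqref{funceq} gives $e^{\tau y_1}+e^{\tau y_2}\subset\varphi^{-1}e^{\tau y_2}\varphi$ for $\tau=b^{\pm1}$. For $\tau=b<1$ the closed strip contains no zero of $\varphi$, so the reverse estimate also holds and the domains are equal. Take $g=\varphi(t)^{-1}$.

For $n>2$, this operator commutes with $y_3,\dots,y_n$, and we use induction. The statement about the core holds because $\cW$ is a joint core.
\end{proof}

\subsection{Feigin's homomorphism}

\begin{Lem}\label{feigin}
Let $j_1,\dots,j_n\in I$, and let $y_1,\dots,y_n$ be forms, possibly shifted by real constants, with $\sigma(y_k,y_l)=c_{j_kj_l}$ for $k<l$. Then
\[ \Psi(a)=\sum_{m_1,\dots,m_n\ge0}a\big(E_{j_n}^{(m_n)}\cdots E_{j_1}^{(m_1)}\big)\exp\Big(\sum_km_kb_{j_k}y_k\Big) \]
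is a homomorphism $\cA\to\T$. In particular, the elements $\Psi(\theta_j)=\sum_{j_k=j}e^{b_jy_k}$ satisfy the Serre relations.
\end{Lem}
\begin{proof}
By (Q3) it suffices to compare $\Psi(\theta_{l_1}\cdots\theta_{l_r})$ with $\Psi(\theta_{l_1})\cdots\Psi(\theta_{l_r})$. Both are sums over the tuples $(k_1,\dots,k_r)$ with $j_{k_s}=l_s$. In both, a pair $s<t$ with $k_s\ne k_t$ contributes the factor $\chi(\frac12\sgn(k_t-k_s)(\alpha_{l_s},\alpha_{l_t}))$. In the first, the orderings of the $m_k$ indices $s$ with $k_s=k$ also contribute $[m_k]_{q_{j_k}}!$, which cancels the denominator of the divided power.
\end{proof}

\section{Construction of positive representations}\label{sec:construct}

From now on a \emph{word} is a reduced word $\bi=(i_1,\dots,i_N)$ for $w_0$. Objects attached to a second word $\bi'$ carry a prime. Put $v_k=s_{i_1}\cdots s_{i_k}$ and $\beta_k=v_{k-1}\eta_{i_k}$. A telescoping sum gives
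\begin{equation}\label{tele}
\sum_{l\le k}(\mu,\eta_{i_l})\beta_l=\mu-v_k\mu\qquad(\mu\in\fh).
\end{equation}
We introduce the forms
\[ x_k^\pm=P_k\pm\Big(U_k+\sum_{l>k}c_{i_ki_l}U_l\Big),\qquad h_\mu=\sum_k(\mu,\eta_{i_k})U_k,\qquad z^\pm=\pm U_1-P_1. \]
They are the same for the dual datum. In the list
\begin{equation}\label{list}
x_1^+,\dots,x_N^+,x_N^-,\dots,x_1^-,
\end{equation}
the bracket of an entry of index $k$ with a later entry of index $l$ is $c_{i_ki_l}$. Also $\sigma(z^-,z^+)=2$.

\begin{Def}\label{FK}
Let $f_i^\pm=\sum_{i_k=i}e^{b_ix_k^\pm}$, $\kappa_i=e^{-h_{\alpha_i}}$ and $t_i=e^{2\pi b_i\lambda_i}$. We put
\[ f_i=t_if_i^++t_i^{-1}f_i^-,\qquad K_i=t_i^{-1}\kappa_i. \]
By Lemma \ref{dilog}, these operators are positive and self-adjoint with core $\cW$. An \emph{intertwiner} from $\bi'$ to $\bi$ is a unitary $\Phi$ such that $f_j=\Phi f_j'\Phi^*$ and $K_j=\Phi K_j'\Phi^*$ for all $j$ and all $\lambda$.
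\end{Def}

\begin{Def}\label{E}
For each $i\in I$, choose a word $\bi'$ which begins with $i$ and an intertwiner $\Phi$ from $\bi'$ to $\bi$. We put
\[ e_i=\Phi\,(Z^++Z^-)\,\Phi^*,\qquad Z^\pm=e^{b_iz^\pm}. \]
This operator is positive and self-adjoint by Lemma \ref{dilog}. The operators $e_i,f_i,K_i$ form the \emph{positive representation} attached to $\bi$ and $\lambda$.
\end{Def}

These are the operators of \cite[Sections 3--5]{Ip2}, in the rescaled variables used there and with the word read from right to left. The transformations of \cite{Ip1,Ip2} do not involve $\lambda$, and are particular intertwiners. We allow any choice; Corollary \ref{indep} shows that $e_i$ does not depend on it.

For a word $\bi'$ beginning with $i$, we have $\sigma(z^\epsilon,x_k'^{\,\epsilon'})=(\epsilon+\epsilon')\delta_{k1}$ and $b_i(z^\pm+x_1'^{\,\pm})=\pm h'_{\alpha_i}$. Hence the following relations hold in $\T$:
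\begin{equation}\label{boson}
\kappa_j'Z^\pm=q_j^{a_{ji}}Z^\pm\kappa_j',\qquad [Z^\pm,f_j'^{\,\mp}]=0,\qquad [Z^\pm,f_j'^{\,\pm}]=\pm\delta_{ij}(q_i-q_i^{-1})\,\kappa_i'^{\,\mp1}.
\end{equation}

\section{Transformations of operators}\label{sec:trans}

In this section we prove Theorem \ref{exist}. Each word gives an action of $\cA$ on $\cW$ in which certain quantum minors are exponentials. We exchange these minors one at a time, using Lemma \ref{dilog}, until we reach the minors of another word.

\subsection{Quantum minors}

For a vector $\xi$ of weight $\gamma$ in a finite-dimensional module, and a covector $\zeta$ supported in weight $\delta$, let $[\zeta|\xi]\in\cA$ be the functional $X\mapsto\zeta(X\xi)$. Expanding the coproduct gives
\begin{equation}\label{tensor}
[\zeta\ox\zeta'|\xi\ox\xi']=\chi\big(\tfrac12(\gamma,\delta')-\tfrac12(\delta,\gamma')\big)\,[\zeta|\xi]\,[\zeta'|\xi'].
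\end{equation}
Let $\zeta_\gamma$ be the weight covector dual to $\xi_\gamma$. For $u,v\in W$, the \emph{quantum minor}
\[ D_\mu(u,v)=[\zeta_{u\mu}|\xi_{v\mu}],\qquad D_j:=D_{\omega_j}, \]
depends only on $(u\mu,v\mu)$. It vanishes unless its degree $u\mu-v\mu$ is a sum of simple roots. We have $D_\mu(w,w)=1$ and $D_j(1,s_j)=\theta_j$.

Complex conjugation of the values on the products $E_{j_1}\cdots E_{j_r}$ is an antilinear anti-automorphism of $\cA$, which we call \emph{bar}. It fixes the minors, because the $q$-numbers are real.

We write $(u',v')\preceq(u,v)$ if $u\le u'$ and $v'\le v$ in the weak (prefix) order. The sign $\doteq$ means equality after each term on the right is multiplied by some $\chi(t)$ with $t\in b^2\Q$. Put $\nu_i=\omega_i+s_i\omega_i=-\sum_{j\ne i}a_{ji}\omega_j$.

\begin{Lem}\label{minors}
\begin{itemize}
\item[(a)] $D_{\mu+\nu}(u,v)\doteq D_\mu(u,v)D_\nu(u,v)$.
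\item[(b)] If $(u',v')\preceq(u,v)$, then
\[ D_\nu(u',v')D_\mu(u,v)=\chi\big((u'\nu-v'\nu,\,u\mu+v\mu)\big)\,D_\mu(u,v)D_\nu(u',v'). \]
\item[(c)] If $us_i>u$ and $vs_i>v$, then
\[ D_i(u,v)D_i(us_i,vs_i)\doteq D_i(u,vs_i)D_i(us_i,v)+D_{\nu_i}(u,vs_i). \]
\end{itemize}
\end{Lem}
\begin{proof}
If $\xi,\xi'$ are killed by $E_j$ and have $K_j$-eigenvalues $q_j^m,q_j^n$, then
$F_j^{(m+n)}(\xi\ox\xi')=F_j^{(m)}\xi\ox F_j^{(n)}\xi'$. By induction on the length of $v$, we get $\xi_{v(\mu+\nu)}=\xi_{v\mu}\ox\xi_{v\nu}$ in $V(\mu+\nu)\subset V(\mu)\ox V(\nu)$. With \eqref{tensor} this gives (a).

For $v=1$, the right side of
\begin{equation}\label{wronsk}
\xi_{v\nu_i}=\xi_{v\omega_i}\ox\xi_{vs_i\omega_i}-q_i\,\xi_{vs_i\omega_i}\ox\xi_{v\omega_i}
\end{equation}
is a highest weight vector, so it defines an embedding $V(\nu_i)\subset V(\omega_i)^{\ox2}$. The same induction proves \eqref{wronsk} for all $v$ with $vs_i>v$. In particular, $\zeta_{u\omega_i}\ox\zeta_{us_i\omega_i}$ restricts to $\zeta_{u\nu_i}$. Taking the matrix coefficient of this covector and \eqref{wronsk} gives (c), since $s_i\nu_i=\nu_i$.

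For (b), let $\alpha>0$ be a root and $n\ge1$. If $v'\nu+n\alpha$ is a weight of $V(\nu)$, then $v'^{-1}\alpha<0$. If $v\mu-n\alpha$ is a weight of $V(\mu)$, then $v^{-1}\alpha>0$. As $v'\le v$, these cannot both hold. So every $\Theta_\alpha$ fixes $\xi_{v'\nu}\ox\xi_{v\mu}$. Similarly it fixes the covector $\zeta_{u'\nu}\ox\zeta_{u\mu}$, as $u\le u'$. Since $\check R$ commutes with $\cU^+$, we obtain
\[ \chi(-(v\mu,v'\nu))\,[\zeta_{u\mu}\ox\zeta_{u'\nu}|\xi_{v\mu}\ox\xi_{v'\nu}]=\chi(-(u\mu,u'\nu))\,[\zeta_{u'\nu}\ox\zeta_{u\mu}|\xi_{v'\nu}\ox\xi_{v\mu}], \]
and \eqref{tensor} turns this into (b).
\end{proof}

\subsection{Chains of minors}

\begin{Def}
A \emph{chain} is a sequence of pairs in $W\times W$ which ends at $(1,w_0)$, and whose steps have the form $(us_i,v)\to(u,v)$ with $us_i>u$, or $(u,v)\to(u,vs_i)$ with $vs_i>v$. A \emph{labelling} assigns to each pair $\bc$ of the chain forms $d_\mu^\pm(\bc)$, linear in $\mu\in\fh$, such that
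\begin{equation}\label{label}
\sigma\big(d_\nu^\epsilon(u',v'),d_\mu^{\epsilon'}(u,v)\big)=(u'\nu-v'\nu,\ \epsilon\,v\mu+\epsilon'u\mu)\qquad\text{for }(u',v')\preceq(u,v).
\end{equation}
We write $d_j^\pm=d_{\omega_j}^\pm$.
\end{Def}

The following observation spares us all powers of $q$. Suppose that the minors along a labelled chain are nonzero. A \emph{monomial} is an element $\chi(t)X_1\cdots X_r$ of the skew field of $\cA$, where $t\in b^2\Q$ and each $X_k$ is some $D_j(\bc)$ or its inverse. Let $y_k^\pm$ be $d_j^\pm(\bc)$ or its negative accordingly. By Lemma \ref{minors}(b) and \eqref{label},
\[ X_kX_l=\chi\big(\sigma(y_k^+,y_l^+)\big)X_lX_k,\qquad \sigma(y_k^-,y_l^-)=-\sigma(y_k^+,y_l^+). \]
So bar multiplies a monomial by a scalar, and fixes it exactly when $2t=-\sum_{k<l}\sigma(y_k^+,y_l^+)$. Therefore, \emph{in a bar-invariant sum of linearly independent monomials, every term satisfies}
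\begin{equation}\label{norm}
\chi(t)\,e^{y_1^+}\cdots e^{y_r^+}=e^{y_1^++\dots+y_r^+},\qquad \chi(t)\,e^{y_r^-}\cdots e^{y_1^-}=e^{y_1^-+\dots+y_r^-}.
\end{equation}

A word $\bi$ gives the chain $C_\bi=((1,v_k))_{0\le k\le N}$, with the \emph{standard labelling}
\[ d_\mu^\pm(1,v_k)=\sum_{l\le k}\big(\pm(\mu,\eta_{i_l})U_l+(v_k\mu,\beta_l)P_l\big). \]
Indeed, for $k\le l$ the bracket of $d_\nu^\epsilon(1,v_k)$ and $d_\mu^{\epsilon'}(1,v_l)$ is $\epsilon(\nu-v_k\nu,v_l\mu)-\epsilon'(v_k\nu,\mu-v_k\mu)$ by \eqref{tele}, which agrees with \eqref{label}. The standard labels span all forms, because $d_{i_k}^\pm(1,v_k)$ is $b_{i_k}(\pm U_k-P_k)$ plus terms of smaller index.

Let $Y_i\doteq D_i(s_i,w_0)D_i(1,w_0)^{-1}$ be normalized to be bar-invariant. It does not depend on a word.

\begin{Lem}\label{torus}
The minors $\Delta_k=D_{i_k}(1,v_k)$ and their inverses generate a quantum torus $\cT$ of rank $N$ which contains $\cA$. The rule $D_j(\bc)\mapsto e^{d_j^\pm(\bc)}$, for $\bc\in C_\bi$, defines a homomorphism $\rho_\bi^+$ and an anti-homomorphism $\rho_\bi^-$ from $\cT$ to $\T$. They satisfy
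\begin{equation}\label{fY}
\rho_\bi^\pm(Y_i)=q_i^{\pm1}\kappa_i^{\pm1}f_i^\pm.
\end{equation}
\end{Lem}
\begin{proof}
The $\Delta_k$ are nonzero. Both $D_j(1,v_k)$ and $d_j^\pm(1,v_k)$ change with $k$ only when $i_k=j$. We show by induction on $k$ that all $[\zeta|\xi_{v_k\mu}]$ lie in $\cT$. For $k=0$ they are scalars. By \eqref{tensor} it suffices to treat fundamental weights $\mu$, and only $\mu=\omega_i$ with $i=i_k$ is new. Take the matrix coefficient of $\zeta_{\omega_i}\ox\zeta$ and \eqref{wronsk}, with $v=v_{k-1}$. It expresses $D_i(1,v)[\zeta|\xi_{v_k\omega_i}]$ through $\Delta_k[\zeta|\xi_{v\omega_i}]$ and a matrix coefficient of $\xi_{v\nu_i}$, which completes the induction.

For $k=N$ we get $\cA\subset\cT$ by (Q2). By Lemma \ref{minors}(b), $\cT$ is a quotient of a quantum torus of rank $N$. A proper quotient of this domain has Gelfand--Kirillov dimension less than $N$ \cite[Proposition 3.15]{KL}, and so cannot contain $\cA$. Thus $\cT$ is the quantum torus itself, and $\rho_\bi^\pm$ are well defined.

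Put $Y_{i,k}=D_i(s_i,v_k)D_i(1,v_k)^{-1}$. Then $Y_{i,0}=0$, and $Y_{i,k}=Y_{i,k-1}$ if $i_k\ne i$. If $i_k=i$, Lemma \ref{minors} with $u=1$ gives
\[ Y_{i,k}\doteq Y_{i,k-1}+D_i(1,v_{k-1})^{-1}D_{\nu_i}(1,v_k)\Delta_k^{-1}. \]
So $Y_i$ is a sum of linearly independent monomials, one for each $k$ with $i_k=i$. By \eqref{norm}, $\rho_\bi^\pm$ sends the $k$-th one to the exponential of
\[ d^\pm_{s_i\omega_i}(1,v_k)-d^\pm_{\omega_i}(1,v_{k-1})=b_iP_k\mp b_i\Big(U_k+\sum_{l<k}c_{ii_l}U_l\Big)=b_ix_k^\pm\mp h_{\alpha_i}. \]
Since $\sigma(h_{\alpha_i},x_k^\pm)=2b_i$, this proves \eqref{fY}.
\end{proof}

\subsection{Change of words}\label{sec:moves}

\begin{Def}
A \emph{module} is a nonzero subspace $\cD\subset\cH$ with a homomorphism $\rho^+$ and an anti-homomorphism $\rho^-$ from $\cA$ to $\operatorname{End}\cD$. A \emph{frame} on a chain is a labelling together with a unitary $G$. It \emph{carries} the module if
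\[ \rho^\pm(D_j(\bc))\subset Ge^{d_j^\pm(\bc)}G^*,\qquad\text{equivalently}\qquad \rho^\pm(D_j(\bc))\sim_Ge^{d_j^\pm(\bc)}, \]
for all $j$ and all pairs $\bc$ of the chain.
\end{Def}

Let $us_i>u$ and $vs_j>v$, and put $\bc_-=(us_i,v)$, $\bc_+=(u,vs_j)$. Let $\bc,\bc'$ be the pairs $(u,v)$ and $(us_i,vs_j)$, in either order. We consider three moves from one chain to another:
\begin{itemize}
\item[(M1)] add or remove an initial pair of the form $(w,w)$;
\item[(M2)] replace a segment $\bc_-,\bc,\bc_+$ by $\bc_-,\bc',\bc_+$;
\item[(M3)] if $i=j$ and $D_i(\bc_-)=0$, replace an initial segment $\bc,\bc_+$ by $\bc',\bc_+$.
\end{itemize}

\begin{Lem}\label{move}
Let $C'$ be obtained from $C$ by a move. For every frame on $C$ there is a frame on $C'$ which carries all the modules carried by the first.
\end{Lem}
\begin{proof}
In (M1), the added pair $(w,w)$ receives the labels $0$. Consider (M2) and (M3), where we keep all labels away from $\bc$.

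Call $(u\mu,v\mu)$ the \emph{biweight} of $d_\mu^\pm(u,v)$. Extend this linearly to formal combinations of labels of one sign at $\bc_-,\bc,\bc_+$, omitting $\bc_-$ in (M3). The right side of \eqref{label} is bilinear in the biweights. For opposite signs it gives $\sigma(d_\nu^+(u',v'),d_\mu^-(u,v))=-(u'\nu-v'\nu,u\mu-v\mu)$, whichever pair comes first. Hence:
\begin{itemize}
\item[$(*)$] The bracket of such a combination with a label away from $\bc$, or with any label of the opposite sign, depends only on the biweight of the combination.
\end{itemize}
For all indices $k$ except one, say $k_0$, we have $D_k(\bc')=D_k(\bc_+)$, and we put $d_k^\pm(\bc')=d_k^\pm(\bc_+)$. By $(*)$, any combinations of the correct biweight may be taken as $d_{k_0}^\pm(\bc')$, and \eqref{label} then holds on $C'$. For two labels at $\bc'$ we use here that the right side of \eqref{label} is skew-symmetric when the pairs coincide.

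If $i\ne j$, then $D_{k_0}(\bc')=D_{k_0}(\bc_-)$. We copy the labels of this minor and keep $G$.

If $i=j$, then $k_0=i$. The combinations
\[ y_1^\pm=d_i^\pm(\bc_-)+d_i^\pm(\bc_+)-d_i^\pm(\bc),\qquad y_2^\pm=d_{\nu_i}^\pm(\bc_+)-d_i^\pm(\bc) \]
have the correct biweight; in (M3) only the second is defined. Suppose that the frame carries a module, so that the minors along $C$ are nonzero. By Lemma \ref{minors},
\begin{equation}\label{exch}
D_i(\bc')\doteq D_i(\bc)^{-1}D_i(\bc_-)D_i(\bc_+)+D_i(\bc)^{-1}\prod_{k\ne i}D_k(\bc_+)^{-a_{ki}}.
\end{equation}
For $\rho^-$ we use the same formula with $D_i(\bc)^{-1}$ on the right. In (M3) the first term vanishes, and Lemma \ref{transfer}(a),(b) and \eqref{norm} give $\rho^\pm(D_i(\bc'))\sim_Ge^{y_2^\pm}$. We put $d_i^\pm(\bc')=y_2^\pm$ and keep $G$.

In (M2), the difference $y^\pm=y_1^\pm-y_2^\pm$ has biweight zero. By $(*)$, it commutes with all labels away from $\bc$ and with all labels of the opposite sign. Let $(\delta,\gamma)$ and $(\delta_-,\gamma_-)$ be the biweights of $d_i^\pm(\bc)$ and $d_i^\pm(\bc_-)$. Then \eqref{label} gives
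\[ \sigma(y_1^\pm,y_2^\pm)=\sigma(d_i^\pm(\bc),y^\pm)=\pm2\big((\gamma,\gamma_-)-(\delta,\delta_-)\big). \]
One of the two inner products is $(\omega_i,\omega_i)$, and the other is $(\omega_i,s_i\omega_i)=(\omega_i,\omega_i)-b_i^2$. So this bracket is $2b_i^2$ or $-2b_i^2$. In particular, the two monomials in \eqref{exch} do not commute and are linearly independent. As before we obtain
\[ \rho^\pm(D_i(\bc'))\sim_Ge^{y_1^\pm}+e^{y_2^\pm}. \]
By Lemma \ref{dilog} with the parameter $b_i$, the right side has core $\cW$ and equals $g_\pm e^{d^\pm}g_\pm^*$, where $d^\pm$ is one of $y_1^\pm,y_2^\pm$ and $g_\pm$ is a unitary function of $y^\pm$. We put $d_i^\pm(\bc')=d^\pm$ and replace $G$ by $Gg_+g_-$. The new frame carries the module, by Lemma \ref{transfer}(c) and the commutation properties of $y^\pm$. It does not depend on the module.
\end{proof}

\begin{Lem}\label{connect}
Any two chains $C_\bi$ and $C_\bj$ are connected by moves.
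\end{Lem}
\begin{proof}
Let $\bi,\bi'$ be words. A lattice path which ends at $(0,N)$ and has steps $(-1,0)$ and $(0,1)$ gives a chain by $(k,l)\mapsto(v_k,v_l')$. Paths with the same starting point are connected by (M2). If $i_{k+1}=i'_{l+1}=j$ and $D_j(v_{k+1},v_l')=0$, then (M3) moves the starting point from $(k,l)$ to $(k+1,l+1)$. The starting point $(0,0)$ gives $C_{\bi'}$. The starting point $(N,N)$ gives a chain $C_\bi^*$ which does not depend on $\bi'$.

First take $\bi'=\bi$. The minor $D_j(v_{k+1},v_k)$ has the negative degree $-v_k\alpha_j$, so it vanishes. We can therefore move along the diagonal, and $C_\bi$ is connected to $C_\bi^*$.

Next let $i\in I$, and let $m$ be the index with $v_{m-1}\alpha_{i_m}=\alpha_i$. Let $\bi'$ be obtained from $\bi$ by deleting $i_m$ and putting $i$ in front. Then $v'_{k+1}=s_iv_k$ for $k<m$, and $v_k'=v_k$ for $k\ge m$. We move the starting point along
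\[ (0,0),\quad(0,1),\ (1,2),\dots,(m-1,m),\quad(m,m),\dots,(N,N). \]
The first step and the step to $(m,m)$ are (M1), and the diagonal steps are as before. The step from $(k,k+1)$, for $k<m-1$, requires $D_j(v_{k+1},s_iv_k)=0$. This holds because the degree lies in $-v_k\alpha_j+\mathbb Z\alpha_i$, and $v_k\alpha_j$ is a positive root different from $\alpha_i$. So $C_{\bi'}$ is connected to $C_\bi^*$, and hence to $C_\bi$.

Finally, apply this operation for $i=j_N,j_{N-1},\dots,j_1$ in turn. Since $\bj$ is reduced, no letter which has been put in front is deleted later. The result is $\bj$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
The standard labelling of $C_\bi$, with $G=1$, carries the module $(\cW,\rho_\bi^\pm)$. By Lemmas \ref{move} and \ref{connect}, so does some frame on $C_{\bi'}$. Its labels have the same brackets as the standard labels of $C_{\bi'}$, which span all forms. The two labellings therefore differ by a linear symplectic map, and this map is implemented by a unitary by the Stone--von Neumann theorem. So we may assume that the frame consists of the standard labelling of $C_{\bi'}$ and a unitary $\Phi$.

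At the last pair $(1,w_0)$, the fact that $\cW$ is a core gives $d_\mu^\pm(1,w_0)=\Phi\,d_\mu'^{\,\pm}(1,w_0)\Phi^*$. Since $2h_\mu=d_\mu^+(1,w_0)-d_\mu^-(1,w_0)$, we get $K_j=\Phi K_j'\Phi^*$.

The same frame also carries the module $(\Phi\cW,\Phi\rho_{\bi'}^\pm\Phi^*)$. Given $j$, move it to the chain of a word beginning with $j$. This chain has $\theta_j=D_j(1,s_j)$ among its minors. Hence $\rho_\bi^\pm(\theta_j)$ and $\Phi\rho_{\bi'}^\pm(\theta_j)\Phi^*$ have a common self-adjoint extension. By Lemma \ref{transfer}, the relation
\[ \rho_\bi^\pm(a)\sim_\Phi\rho_{\bi'}^\pm(a) \]
holds for $a=\theta_j$, then for all $a\in\cA$, then for $a=D_j(1,w_0)^{-1}$, and so for $a=Y_j$. Now \eqref{fY} gives $f_j^\pm\sim_\Phi f_j'^{\,\pm}$, and hence $f_j|_\cW\sim_\Phi f_j'|_\cW$ for every $\lambda$. As $\cW$ is a core for both operators, $f_j=\Phi f_j'\Phi^*$.
\end{proof}

\begin{Ex}
Since $\rho_{\bi'}^\pm(\theta_i)=Z^\pm$ when $\bi'$ begins with $i$, the proof shows that $e_i=\rho_\bi^+(\theta_i)+\rho_\bi^-(\theta_i)$ on $\cW$. In type $B_2$, with $\alpha_1$ short and $\bi=(2,1,2,1)$, two applications of Lemma \ref{minors}(c) give
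\[ \theta_1\doteq\Delta_2^{-1}\Delta_4+\Delta_1^{-1}\Delta_2^{-1}\Delta_3+\Delta_1^{-1}\Delta_2. \]
In the notation of \cite[Section 4.3]{Ip2}, the three monomials give the three terms $[t]e(-p_t-p_u+p_w)$, $[u-v]e(-p_u-p_v+p_w)$ and $[v-w]e(-p_v)$ of $e_1$.
\end{Ex}

\section{Transcendental relations}\label{sec:langlands}

We first find the polynomial announced in the introduction. Let $\mu_0$ be the sum of the positive roots.

\begin{Lem}\label{mono}
There are homogeneous noncommutative polynomials $Q^\pm$ of degree $\mu_0$ such that, for every word,
\[ Q^\pm\big((f_j^\pm)_{j\in I}\big)=M^\pm:=\exp\Big(\sum_k(\mu_0,\beta_k)x_k^\pm\Big)\qquad\text{in }\T. \]
Moreover, $M^+(M^-)^{-1}$ is a nonzero multiple of $e^{2h_{\mu_0}}$.
\end{Lem}
\begin{proof}
The lowest weight of $V(\mu_0)$ is $-\mu_0$. Let $a\in\cA$ send $X$ to the coefficient of $\xi_{\mu_0}$ in $X\xi_{-\mu_0}$, and write $a=Q^+(\theta)$ by (Q3). We compute $Q^+(f^+)=\Psi(a)$ by Lemma \ref{feigin}, applied to $x_1^+,\dots,x_N^+$.

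Put $\gamma_k=-v_k^{-1}\mu_0$, so that $\gamma_k=\gamma_{k-1}+(\mu_0,\beta_k)\eta_{i_k}$. The weights $\gamma_{k-1}$ and $\gamma_k$ are the bottom and the top of an $\alpha_{i_k}$-string. Hence $\cU^-\xi_{\gamma_k}$ contains $\xi_{\gamma_{k-1}}$ and is stable under $E_{i_k}$. By induction it contains every vector
\[ \xi_k=E_{i_k}^{(m_k)}\cdots E_{i_1}^{(m_1)}\xi_{-\mu_0}. \]
Suppose that $\xi_k$ is nonzero of weight $\gamma_k$. The weight of $\xi_{k-1}$ lies on the string, and it is at most $\gamma_{k-1}$, so it equals $\gamma_{k-1}$. Descending from $k=N$, we see that the only nonzero term of $\Psi(a)$ has $m_kb_{i_k}=(\mu_0,\beta_k)$ for all $k$. Its coefficient is $1$ by (Q2), so $Q^+(f^+)=M^+$.

The antiunitary map $\psi(u)\mapsto\overline{\psi(-u)}$ exchanges $x_k^+$ and $x_k^-$. So we obtain $Q^-$ by conjugating the coefficients of $Q^+$.

Finally, the coefficient of $U_l$ in $\frac12\sum_k(\mu_0,\beta_k)(x_k^+-x_k^-)$ is $(\mu_0,\beta_l+\sum_{k<l}c_{i_ki_l}\beta_k)$. By \eqref{tele} this equals $(\mu_0,\eta_{i_l})$, which proves the last statement.
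\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We prove the statement for the dual generators. Erasing the tildes gives the proof for $\cU_q(\g_\R)$. Let $\til f_j^\pm,\til\kappa_j,\til t_j,\til Z^\pm,\til M^\pm,\til q_j,\til\mu_0$ be defined by the formulas above for the dual datum. For instance, $\til f_j^\pm=\sum_{i_k=j}e^{x_k^\pm/b_j}$ and $\til Z^\pm=e^{z^\pm/b_i}$.

\emph{Step 1: the generators $\til f_j$ and $\til K_j$.} By Lemma \ref{dilog},
\begin{equation}\label{dualf}
\til f_j=\til t_j\til f_j^++\til t_j^{\,-1}\til f_j^-,\qquad \til K_j=\til t_j^{\,-1}\til\kappa_j\qquad\text{on }\cW.
\end{equation}
Lemma \ref{feigin} for the dual datum, applied to the list \eqref{list} with the constants $\pm2\pi\lambda_{i_k}$ added, gives the Serre relations for the $\til f_j$. Their relations with the $\til K_j$ follow from $\sigma(h_\mu,x_k^\pm)=(\mu,\eta_{i_k})$.

\emph{Step 2: the generator $\til e_i$.} Let $\bi'$ and $\Phi$ be as in Definition \ref{E}. By functional calculus, $\til f_j=\Phi\til f_j'\Phi^*$ and $\til K_j=\Phi\til K_j'\Phi^*$. Applying Lemma \ref{transfer}(c) to \eqref{dualf} for two values of $\lambda_j$, we obtain
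\begin{equation}\label{halves}
\til f_j^\pm\sim_\Phi\til f_j'^{\,\pm},\qquad \til\kappa_j^{\pm1}\sim_\Phi\til\kappa_j'^{\,\pm1}.
\end{equation}
Hence $\til M^\pm\sim_\Phi\til M'^{\,\pm}$ by Lemma \ref{mono}.

Now compute $[\til Z^\pm,\til M'^{\,\pm}]$ in two ways. Both entries are exponentials, so the commutator equals $(\til q_i^{\,\pm4}-1)\til M'^{\,\pm}\til Z^\pm$, and the scalar is nonzero. On the other hand, $\til M'^{\,\pm}$ is a polynomial in the $\til f_j'^{\,\pm}$. By \eqref{boson} and the Leibniz rule, the commutator is a polynomial in the $\til f_j'^{\,\pm}$ and $\til\kappa_i'^{\,\mp1}$. Thus
\[ \til M'^{\,\pm}\til Z^\pm=L_i^\pm(\til f'^{\,\pm},\til\kappa_i'^{\,\mp1}) \]
for a polynomial $L_i^\pm$ which does not depend on $\bi'$. Define
\begin{equation}\label{eformula}
\til e_i^{\,\pm}:=(\til M^\pm)^{-1}L_i^\pm(\til f^\pm,\til\kappa_i^{\mp1})\in\T.
\end{equation}
By Lemma \ref{transfer}(a),(b) we have $\til e_i^{\,\pm}\sim_\Phi\til Z^\pm$. Since $\til Z^\pm$ is a single exponential, $\cW$ is a core for it, and so $\til e_i^{\,\pm}\subset\Phi e^{z^\pm/b_i}\Phi^*$. By Lemma \ref{dilog},
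\[ \til e_i^{\,+}+\til e_i^{\,-}\subset\Phi\,(Z^++Z^-)^{1/b_i^2}\,\Phi^*=\til e_i. \]
So $\til e_i$ preserves $\cW$ and acts there by an element of $\T$ which is independent of $\lambda$.

By \eqref{halves} and Lemma \ref{transfer}(a), the relations \eqref{boson} for the dual datum also hold between $\til e_i^{\,\pm}$ and the unprimed $\til f_j^\pm,\til\kappa_j$. Adding them with the coefficients in \eqref{dualf} gives the remaining relations \eqref{rel}.

\emph{Step 3: the Serre relations for the $\til e_i$.} Let $S=S_{ij}(\til e)\in\T$ be a Serre element of the dual datum, and let $\gamma$ be its degree. By (Q1), $S$ commutes with every $\til f_k$, for every $\lambda$. Since $S$ is independent of $\lambda$, it commutes with all $\til f_k^\pm$. By Lemma \ref{mono} it commutes with $\til M^\pm$, and hence with $H=e^{2h_{\til\mu_0}}$. But $H$ is a product of the $\til\kappa_k^{-1}$, so \eqref{rel} gives $HS=\chi(-2(\til\mu_0,\gamma))SH$. The number $(\til\mu_0,\gamma)$ is a positive rational multiple of $b^{-2}$, so the scalar is not $1$. Therefore $S=0$.
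\end{proof}

\begin{Cor}\label{indep}
The self-adjoint operator $e_i$ does not depend on the choices in Definition \ref{E}. Consequently every intertwiner is a unitary equivalence of positive representations.
\end{Cor}
\begin{proof}
Two choices differ by an intertwiner $\Phi$ between two words which both begin with $i$. For these words, Step 2 without tildes gives $e_i^\pm=Z^\pm$ and $Z^\pm\sim_\Phi Z^\pm$. As $\cW$ is a core, $\Phi$ commutes with $Z^+$ and $Z^-$, and hence with their sum.
\end{proof}

\begin{Rem}
Each generator is unitarily equivalent to a single exponential, so it is essentially self-adjoint on the corresponding image of $\cW$. We neither assert nor need that $\cW$ itself is a core for $e_i$, $\til e_i$ or $\til f_i$.
\end{Rem}

\section{The modified modular double}\label{sec:modified}

Formula \eqref{eformula} also gives the commutativity statement of \cite[Theorem 1.2]{Ip2}. Choose $n_i\in\{0,1\}$ with $n_i\ne n_j$ for adjacent nodes. The modified generators are
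\[ \mathbf e_i=q_i^{n_i}e_iK_i^{n_i},\qquad \mathbf f_i=q_i^{1-n_i}f_iK_i^{n_i-1},\qquad \mathbf K_i=K_i^{4n_i-2}. \]

\begin{Cor}
These operators on $\cW$ have positive self-adjoint extensions whose powers $1/b_i^2$ act on $\cW$ by the same formulas with tildes. On $\cW$, each of $\mathbf e_i,\mathbf f_i,\mathbf K_i$ commutes with each of $\til{\mathbf e}_j,\til{\mathbf f}_j,\til{\mathbf K}_j$.
\end{Cor}
\begin{proof}
Write $K_i=e^{-b_ih}$. The unitary $\Gamma=e^{-\ii h^2/4\pi}$ preserves $\cW$ and is respected by intertwiners. It conjugates a form $y$ into $y+\frac12\sigma(h,y)h$. Apply this to the $x_k^\pm$ with $i_k=i$, and to $z^\pm$ for a word beginning with $i$. We find that $\Gamma f_i\Gamma^*=q_if_iK_i^{-1}$ and $\Gamma e_i\Gamma^*=q_ie_iK_i$ on $\cW$, and that the same $\Gamma$ gives the same formulas with tildes. This proves the first statement.

Since $c_{ij}b_i/b_j=a_{ji}$, each of the pairs $(f_i^\epsilon,\til f_j^{\epsilon'})$, $(f_i^\epsilon,\til K_j)$ and $(K_i,\til f_j^{\epsilon'})$ commutes up to the sign $(-1)^{a_{ji}}$. The operators $K_i$ and $\til K_j$ commute. By \eqref{eformula} and homogeneity, $e_i$ produces the same signs as $f_iK_i$, and likewise with tildes. So $\mathbf e_i$ and $\mathbf f_i$ both produce the signs of $f_iK_i^{1+n_i}$. Their sign against $\til{\mathbf e}_j$ or $\til{\mathbf f}_j$ is therefore $(-1)^{a_{ji}(1+n_i+n_j)}=1$. The even powers $\mathbf K_i$ and $\til{\mathbf K}_j$ produce no signs.
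\end{proof}

\end{document}
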